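# Feedback Effects on the BCS Ratios

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the leading feedback of fluctuations on an isotropic three-dimensional s-wave superconductor, at all temperatures below $T_c$ and for an arbitrary short-range, time-reversal invariant interaction. The correction is of first order in $\Delta/E_F$. It depends on the interaction only through two non-negative numbers, whose sum is the normal-state collision rate $\Gamma$ at $T_c$. At fixed $T_c$ it always raises the gap, the condensation energy and the specific heat jump, and the three increases obey a linear relation with no free parameter. The relative increase of $2\Delta_0/T_c$ lies between $0.70\,\Gamma/T_c$ and $5.93\,\Gamma/T_c$. For the dilute Fermi gas we prove a closed form that had been identified numerically for the leading coefficient, and we obtain the next coefficient.

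&nbsp;

The order parameter of a BCS superconductor [1] fluctuates in phase ($\pi$) and amplitude ($\sigma$), and these fluctuations act back on the quasiparticles. Gherghetta and Nambu [2] estimated this feedback by keeping only the pole of the $\sigma$ mode. They found a reduction of the gap of relative order $(\Delta/E_F)^2$, with $T_c$ unchanged. A recent calculation restricted to wavelengths above the coherence length also gives a second-order reduction [3]. Short wavelengths are more important, however, in both neutral [4] and charged [5] systems. In superfluid $^3$He, Rainer and Serene [6] showed that quasiparticle scattering corrects the free energy already at first order in $T_c/E_F$. Closest to the present work, Beane, Farrell and Shotwell [7] found a term $24.32\,\lambda^2\Delta/E_F$ in the logarithm of the gap of the dilute Fermi gas, where $\lambda=2k_F|a|/\pi$. Their result is for $T=0$ and for the lowest order in a contact coupling. One of its two constants was identified by an integer-relation search.

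This Letter gives the whole first-order correction, for any such interaction and any temperature. We start from the diagram singled out by Rainer and Serene. The new step is to resolve its vertices according to Anderson's pseudospin [8]. Time reversal leaves only two components, each with a non-negative weight, and we evaluate both in closed form. This fixes the sign of the feedback on the BCS ratios, which for the gap ratio is opposite to that proposed in [2]. It also bounds the effect on both sides by a measurable normal-state rate. The results are collected in Eqs. (28)–(30).

We begin with the model and its mean-field propagator, setting $\hbar=k_B=1$. Electrons of energy $\xi$, measured from a spherical Fermi surface, interact inside the shell $|\xi|<\omega_D$. As in [2] we take $E_F\gg\omega_D\gg\Delta$. More precisely, we expand first in $\epsilon=\omega_D/E_F$ and then in $\Delta/\omega_D$. The shell restriction will be lifted at the end.

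The interaction $H_I$ is Hermitian, quartic and antisymmetrized in the fields. It conserves particle number and momentum, and it is invariant under rotations, spin rotations and time reversal. Its amplitudes vary smoothly on the scale $k_F$. Let $-V$ be the s-wave amplitude at zero total momentum, and put $\lambda=VN_0$, where $N_0=k_F^3/4\pi^2E_F$ is the density of states per spin. We assume that the uniform s-wave state is the stable mean-field solution. The contact potential of [2] is the case of a constant amplitude.

The Nambu doublets $\Psi_{k\sigma}=(c_{k\sigma},\,\sigma c^\dagger_{-k,-\sigma})$, with $\sigma=\pm1$, have the propagator $G=(i\omega-\xi\tau_3-\Delta\tau_1)^{-1}$. With $E^2=\xi^2+\Delta^2$, the mean-field potential is

$$
\frac{\Omega_0}{N_0}=\frac{\Delta^2}{\lambda}-4T\int_0^{\omega_D}d\xi\,\ln\Big(2\cosh\frac{\beta E}{2}\Big). \tag{1}
$$

The BCS gap equation is $\ell=1/\lambda$, where $\ell(\Delta,T)=\int_0^{\omega_D}d\xi\,E^{-1}\tanh(\beta E/2)$. Corrections of first order in $\xi/E_F$, and the small Hartree–Fock shift of $\xi$, are odd under $\xi\to-\xi$. They affect the gap and the thermodynamics only at relative order $\epsilon^2$.

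At imaginary time $0<t<\beta$ we have $\int d\xi\,G=-(g+f\tau_1)$, where

$$
g(t)=\int_0^{\omega_D}\!d\xi\,\frac{\cosh E(\frac\beta2-t)}{\cosh\frac{\beta E}2},\qquad
f(t)=\int_0^{\omega_D}\!d\xi\,\frac{\Delta}{E}\,\frac{\sinh E(\frac\beta2-t)}{\cosh\frac{\beta E}2}. \tag{2}
$$

Under $t\to\beta-t$, $g$ is even and $f$ is odd.

Which diagrams contribute at first order in $\epsilon$? We use units $k_F=\omega_D=1$ for the moment, so that $N_0\sim\epsilon$. In position space $G$ is an integral over $\xi$ of $j_0(kr)G(\xi,t)$, with $j_0(x)=\sin x/x$. The size of $G(\xi,t)$ and its total variation in $\xi$ are both $O(e^{-\Delta|t|})$, where $|t|$ is the distance on the time circle. One integration by parts therefore gives

$$
|G(r,t)|\le\frac{{\rm const}\cdot N_0\,e^{-\Delta|t|}}{(1+r)(1+\epsilon r)}. \tag{3}
$$

In particular, each line is bounded by a constant times $N_0h$, with $h=(1+r)^{-1}(1+\epsilon r)^{-1/2}e^{-\Delta|t|/2}$.

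A skeleton vacuum diagram with $n\ge2$ vertices has $2n$ lines, and every cut crosses at least four of them. A proper subset of $m$ vertices thus contains at most $2m-2$ lines. Give each line the weight $1/p$, with $p=2n/(n-1)$. The total weight is $n-1$, and any $m$ vertices contain weight at most $m-1$. By Edmonds' theorem [9], weights with these two properties are a convex combination of indicator functions of spanning trees. Hölder's inequality over these trees gives

$$
\int\prod_{\rm lines}h\;\le\;\Big(\int d^3r\,dt\;h^p\Big)^{n-1}. \tag{4}
$$

The last integral is $O(1)$ for $n=2$, $O(\ln\epsilon^{-1})$ for $n=3$, and $O(\epsilon^{p-3})$ for $n\ge4$. The prefactor of the diagram is $O(\epsilon^n)$, while $\Omega_0\sim\epsilon$. Since $(p-3)(n-1)=3-n$, the relative sizes at fixed coupling are

$$
O(\epsilon)\quad(n=2),\qquad O(\epsilon^2\ln^2\epsilon)\quad(n=3),\qquad O(\epsilon^2)\quad(n\ge4). \tag{5}
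$$

A vertex of range $1/k_F$ changes only the constants.

The same bounds hold for the self-energy, in which one line is replaced by $j_0(kr)e^{i\omega t}$. The two ends of that line are still joined by three paths with no line in common. Each line on these paths has a spare factor $(1+\epsilon r)^{-1/2}e^{-\Delta|t|/2}$ from (3). By the triangle inequality, these factors supply the decay needed to bound the external line by $h$. At $T=0$ this remains true on the mass shell $\omega=i\Delta$.

The chains of bubbles $I_{\pi,\sigma}$ that build the collective modes need a separate check, because their sum is singular. We write the scattering amplitude as

$$
\frac{V/2}{1-I}=\frac V2\Big(1+I+\frac{I^2}{1-I}\Big). \tag{6}
$$

In the self-energy, the first term belongs to the mean field and the second to the $n=2$ diagram. The poles are all in the third.

For momentum transfer $q\gg\omega_D/v_F$, the shell condition suppresses each bubble, and also the internal fermion line, by $\omega_D/v_Fq$. In this region the third term gives $V\int d^3q\,(\omega_D/v_Fq)^3\sim\omega_D\epsilon^2\ln\epsilon^{-1}$. For smaller $q$, the factor $V(\omega_D/v_F)^3\sim\omega_D\epsilon^2$ multiplies an integral that no longer depends on $\epsilon$. That integral converges, because the zero of $1-I$ at vanishing frequency and momentum is quadratic in $q$ and so is integrable in three dimensions. The poles therefore act at second order, and the first-order feedback comes from the continuum that was dropped in [2]. These estimates control each order of perturbation theory and the collective sums. We make no claim about convergence of the full series.

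We now evaluate the two-vertex diagram. For $r\ll v_F/\omega_D$ we have $G\simeq-N_0\,j_0(k_Fr)(g+f\tau_1)$, and using this form at all $r$ makes a relative error $O(\epsilon\ln\epsilon^{-1})$. For the contact potential, $\Omega_2=-\frac12V^2\int\det G(x)\det G(-x)$. Since $\int d^3r\,j_0^4=\pi^2/k_F^3$, this gives

$$
\Omega_2=-\frac{N_0}{2}\int_0^\beta dt\;U(g,f),\qquad U_{\rm contact}=\frac{\lambda^2}{4E_F}(g^2-f^2)^2. \tag{7}
$$

For a general interaction, consider the pseudospin rotations, which act by the same $SU(2)$ matrix on every doublet $\Psi_{k\sigma}$. A quartic operator splits into parts of pseudospin $J=0,1,2$. Number conservation means that each part has $J_3=0$.

Time reversal followed by Hermitian conjugation is a linear map that leaves $H_I$ invariant. It sends $c_{k\sigma}$ to $\sigma c^\dagger_{-k,-\sigma}$, and hence $(\Psi_1,\Psi_2)$ to $(\Psi_2,-\Psi_1)$. It also reverses the order of the four fields, which is an even permutation. It therefore acts on $H_I$ as a pseudospin rotation by $\pi$ about the 2-axis. This rotation multiplies the state $|J,0\rangle$ by $(-1)^J$, so the $J=1$ part vanishes.

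After the four $\xi$ integrations, $U$ is the expectation value of $(g+f\tau_1)^{\otimes4}$ in the tensor of amplitudes. The scalar product is a sum over all indices and an integral over momentum-conserving configurations on the Fermi surface. It is positive and invariant under pseudospin rotations. With $\tanh\chi=f/g$ we have

$$
(g+f\tau_1)^{\otimes4}=(g^2-f^2)^2e^{2\chi J_1},\qquad\langle J,0|e^{2\chi J_1}|J,0\rangle=P_J\Big(\frac{g^2+f^2}{g^2-f^2}\Big),
$$

where $P_J$ is a Legendre polynomial. Different values of $J$ do not mix, so

$$
U=\alpha_0\,(g^2-f^2)^2+\alpha_2\,(g^4+4g^2f^2+f^4),\qquad\alpha_0,\alpha_2\ge0. \tag{8}
$$

Here $\alpha_J$ is the squared norm of the part with pseudospin $J$. We also write $U=\alpha(g^4+f^4)+2\alpha'g^2f^2$, with $\alpha=\alpha_0+\alpha_2$ and $\alpha'=2\alpha_2-\alpha_0$.

Opening one line gives the self-energy $\Sigma(t)=-\frac14(U_g-U_f\tau_1)$, where subscripts denote derivatives. Its effect in $G^{-1}$ is the replacement

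$$
\omega\to\tilde\omega=\omega+\tfrac14\int_0^\beta\! dt\,U_g\sin\omega t,\qquad
\Delta\to\tilde\Delta=\Delta+\tfrac14\int_0^\beta\! dt\,U_f\cos\omega t. \tag{9}
$$

Since $\partial_\Delta G=G\tau_1G$, the self-consistency condition for the constant $\Delta$ is, to this order, $\partial_\Delta(\Omega_0+\Omega_2)=0$.

In the normal state $\Sigma(t)=-\alpha(\pi T/\sin\pi Tt)^3$ at long times, and hence ${\rm Im}\,\Sigma^R(\omega)=-\frac\pi2\alpha(\omega^2+\pi^2T^2)$. The collision rate $\Gamma=-2\,{\rm Im}\,\Sigma^R(0)$ at $T_c$ is therefore

$$
\Gamma=\Gamma_0+\Gamma_2,\qquad\Gamma_J=\pi^3\alpha_JT_c^2\ge0. \tag{10}
$$

The integrals (7) and (9) contain terms that grow with $\omega_D$. We must show that these leave the BCS ratios unchanged. Define

$$
g_0=\frac{1-e^{-\omega_Dt}}{t},\qquad e_0=\int_0^tg_0\,dt',\qquad Y=\int_0^{\omega_D}d\xi\,\Big(E\tanh\frac{\beta E}2-\xi\Big),
$$

and $L=\ln(\omega_D/T_c)$. For $T_ct\ll1$, expansion of (2) gives

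$$
g=g_0-Yt+\tfrac12\Delta^2t\,e_0+O(T_c^4t^3L),\qquad f=\Delta(\ell-e_0)+O(T_c^3t^2L). \tag{11}
$$

We use (11) within a distance $t_0=4L/\omega_D$ of either end of the time interval. Elsewhere we may set $\omega_D=\infty$ in (2). We then extend to infinity the inner integrals of the terms of order zero and two in $(\Delta,T)$. The added pieces are exactly the subtractions that turn the outer integral into its Hadamard finite part, denoted ${\rm fp}$. The subtractions are odd powers of $t_0$ times logarithms, so the finite part contains no arbitrary scale. Up to an error $O(\alpha T_c^4L^5/\omega_D)$ we obtain

$$
\frac{\Omega_2}{N_0}={\rm const}+2zY+\Delta^2w(\ell)-\frac12F,\qquad F(\Delta,T)={\rm fp}\!\int_0^\beta dt\;U\Big|_{\omega_D=\infty}, \tag{12}
$$

where

$$
z=2\alpha\int_0^\infty t\,g_0^3\,dt,\qquad w(\ell)=-2\int_0^\infty\big[\alpha\,t\,g_0^3e_0+\alpha'g_0^2(\ell-e_0)^2\big]dt.
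$$

In the same way, the two integrals in (9) equal their finite parts plus $z\omega$ and $y\Delta$ respectively, with $y=-w'(\ell)/2$.

On the BCS solution $\ell=1/\lambda$ at every $T\le T_c$, so $w$ and $y$ do not depend on temperature. In the equilibrium potential, $2zY+w\Delta^2$ is just the change of (1) under $E\to E/(1+z)$ and $1/\lambda\to1/\lambda+w$. This is another BCS theory, with the same thermodynamic ratios.

For the gap itself we use $2\,\partial Y/\partial\Delta^2=\ell-T\partial_T\ell$ and $(\Delta\partial_\Delta+T\partial_T)\ell=-1$. The stationarity condition becomes

$$
\frac1{\lambda_*}-\ell\big((1+y-z)\Delta,T\big)=\frac1{4\Delta}\frac{\partial F}{\partial\Delta},\qquad\frac1{\lambda_*}=\frac{1+z}\lambda+z+w. \tag{13}
$$

The same combination $(1+y-z)\Delta$ appears in the physical gap function $\Delta(i\omega)=\omega\tilde\Delta/\tilde\omega$, and from now on we call it $\Delta$. The cutoff terms thus only replace $\lambda$ by $\lambda_*$. For a weak contact potential $w\to\epsilon\ln2$, which lowers the gap and $T_c$ by a common factor. This is the screening effect of Gor'kov and Melik-Barkhudarov [10].

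Let $T_*$ and $\Delta_*=\pi e^{-\gamma}T_*$ be the BCS values for the coupling $\lambda_*$, where $\gamma$ is Euler's constant. The gap equation with feedback, at any temperature below $T_c$, is

$$
\ln\frac T{T_*}+\pi T\sum_\omega\Big(\frac1{|\omega|}-\frac1{\sqrt{\omega^2+\Delta^2}}\Big)=\frac1{4\Delta}\frac{\partial F}{\partial\Delta}, \tag{14}
$$

$$
\Delta(i\omega)=\Delta+\frac14\,{\rm fp}\!\int_0^\beta dt\,\Big(U_f\cos\omega t-\frac\Delta\omega\,U_g\sin\omega t\Big). \tag{15}
$$

Consider first $T=0$. Here $g=\Delta K_1(x)$ and $f=\Delta K_0(x)$, with $x=\Delta t$. We need the moments

$$
M_{nj}={\rm fp}\!\int_0^\infty x^nK_0^{4-j}K_1^j\,dx,\qquad n+j\ \text{even}.
$$

Integrate the derivative of $x^{n+1}K_0^{4-j}K_1^j$, using $K_0'=-K_1$ and $(xK_1)'=-xK_0$. The boundary term contains only odd powers of $x$ and has no finite part. Hence

$$
(n+1-j)M_{nj}=(4-j)M_{n+1,j+1}+jM_{n+1,j-1}. \tag{16}
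$$

Two of the moments are known [11]. With $a_n=\binom{2n}{n}^4/256^n$, they are

$$
\begin{aligned}
c_0&\equiv M_{00}=\frac{\pi^4}4\sum_{n\ge0}a_n=27.24134,\\
c_2&\equiv M_{20}=\frac{\pi^4}{256}\sum_{n\ge0}a_n\Big(\frac{12}{n+1}-\frac3{(n+1)^2}-8\Big)=0.195771.
\end{aligned}
$$

The relations (16) with $n\le2$ give in turn $M_{11}=c_0/4$, $M_{22}=(c_0-4c_2)/12$, $M_{24}=3c_2-2M_{22}$ and $M_{13}=-(c_0+32c_2)/12$. It follows that $M_{02}=(16c_2-c_0)/3$ and $M_{04}=(c_0+32c_2)/9$. Thus $F=2\Delta^3\sum_J\alpha_JA_J$, with

$$
A_0=\tfrac{16}9(c_0-4c_2)=47.037,\qquad A_2=\tfrac29(112c_2-c_0)=-1.181. \tag{17}
$$

The excitation gap $\Delta_0$ is the value of (15) at $\omega=i\Delta$. It involves a second set of moments. Let $N_{nj}$ be the finite part of the integral of $x^nK_0^{3-j}K_1^j$ against $\cosh x$ when $n+j$ is even, and against $\sinh x$ when $n+j$ is odd. The correction in (15) is then

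$$
2\Delta^2\big[\alpha(N_{00}-N_{03})+\alpha'(N_{02}-N_{01})\big]\equiv2\Delta^2\sum_J\alpha_JB_J.
$$

The argument that led to (16) now gives

$$
(n+1-j)N_{nj}=(3-j)N_{n+1,j+1}+jN_{n+1,j-1}-N_{n+1,j}. \tag{18}
$$

Adding the four relations with $n=1$, with signs $(+,+,-,-)$, yields $2N_{10}+N_{11}+N_{13}=0$. We combine this with the relations for $n=0$ and the one for $(n,j)=(-1,0)$. In terms of $d=N_{00}$ and $d'=N_{10}-N_{11}$, the solution is

$$
N_{01}=\frac d3,\qquad N_{02}=\frac d2+2d',\qquad N_{03}=-\frac{3d}4-d'. \tag{19}
$$

The two remaining constants are $d=W(1)$ and $d'=W'(1)$, where

$$
W(c)=\int_0^\infty K_0(x)^2K_0(cx)\cosh cx\,dx.
$$

For $0<{\rm Re}\,s<\frac12$, the Mellin transforms of $K_0^2$ and of $K_0\cosh x$ are, respectively,

$$
\frac{\sqrt\pi\,\Gamma(\frac s2)^3}{4\,\Gamma(\frac{s+1}2)},\qquad\frac{\Gamma(s)^2\,\Gamma(\frac12-s)\cos^2\frac{\pi s}2}{2^s\sqrt\pi}.
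$$

Parseval's formula and the duplication formula then give, on a line $-\frac14<{\rm Re}\,\nu<0$,

$$
W(c)=\frac{\sqrt\pi}{8\sqrt2}\int\frac{d\nu}{2\pi i}\,\frac{\Gamma(-\nu)^2\,\Gamma(\nu+\frac14)\Gamma(\nu+\frac12)\Gamma(\nu+\frac34)}{\Gamma(1+\nu)}\,c^{2\nu}. \tag{20}
$$

Shifting $\nu$ by one shows that $W$ obeys the differential equation of ${}_3F_2(\frac14,\frac12,\frac34;1,1;c^2)$. Put $c^2=4\eta(1-\eta)$ with $\eta\le\frac12$, and let $\phi(\eta)={}_2F_1(\frac14,\frac34;1;\eta)$. By Clausen's identity and the quadratic transformation of $\phi$, a basis of solutions is $\phi(\eta)^2$, $\phi(\eta)\phi(1-\eta)$ and $\phi(1-\eta)^2$.

As $c\to0$ we have $W\sim\frac{\pi^2}8\ln c^{-2}$, while $\phi(1-\eta)\sim(\pi\sqrt2)^{-1}\ln\eta^{-1}$. This excludes the third solution and fixes the coefficient of the second. The first is excluded because it has a square-root singularity at $c=1$, where $W$ is smooth. Therefore

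$$
W(c)=\frac{\sqrt2\,\pi^3}8\,\phi(\eta)\,\phi(1-\eta). \tag{21}
$$

At $\eta=\frac12$, Gauss's second summation theorem gives $\phi=\sqrt\pi/[\Gamma(\frac58)\Gamma(\frac78)]$. The hypergeometric equation gives $\phi''=\frac34\phi$ there, and its Wronskian gives $\phi\phi'=\sqrt2/\pi$. Near $c=1$ the product in (21) is $\phi^2+\frac14(1-c^2)(\phi\phi''-\phi'^2)+\cdots$. Hence

$$
d=\frac{\Gamma(\frac18)^2\,\Gamma(\frac38)^2}{32\sqrt2}=7.047516,\qquad d'=-\frac{3d}8+\frac{\pi^4}{32d}.
$$

The same product of gamma functions occurs in the Green function of the simple cubic lattice [12]. Substitution in (19) gives

$$
B_0=\frac{47d}{24}-\frac{\pi^4}{32d}=13.369,\qquad B_2=\frac{5d}{24}+\frac{5\pi^4}{32d}=3.628. \tag{22}
$$

From (12), (14) and (15), the gap and the condensation energy $E_c$ at $T=0$ are

$$
\frac{\Delta_0}{\Delta_*}=1+\Delta_*\sum_J\alpha_J\big(\tfrac32A_J+2B_J\big),\qquad
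\frac{E_c}{\frac12N_0\Delta_*^2}=1+2\Delta_*\sum_J\alpha_JA_J, \tag{23}
$$

where $N_0$ now includes the factor $1+z$. For the contact potential the correction to the gap is $(\frac38A_0+\frac12B_0)\lambda^2\Delta/E_F=24.324\,\lambda^2\Delta/E_F$, in agreement with [7]. The expression for $B_0/2$ is the one identified numerically there, and it is now proved.

We turn next to the neighbourhood of $T_c$. Put $\theta=\pi Tt$, $\rho=\Delta/\pi T$ and $u=\ln\cot(\theta/2)$. The Matsubara series for $g$ and $f$ give

$$
\frac g{\pi T}=\csc\theta-\rho^2S_2+\tfrac34\rho^4S_4+\cdots,\qquad\frac f{\pi T}=\rho u-\rho^3S_3+\cdots. \tag{24}
$$

Here $S_2=\sum m^{-2}\sin m\theta$, $S_3=\sum m^{-3}\cos m\theta$ and $S_4=\sum m^{-4}\sin m\theta$, with sums over odd $m>0$.

All the integrals below are finite parts over $(0,\pi)$, and integration by parts again leaves no boundary terms. We use the derivatives

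$$
u'=-\csc\theta,\qquad S_2'=\frac u2,\qquad S_3'=S_4''=-S_2,
$$

$$
(\csc\theta)''=2\csc^3\theta-\csc\theta,\qquad(\csc\theta-u\cot\theta)'=u\csc^2\theta.
$$

They reduce every term to the elementary integrals

$$
\int\csc^2\theta=0,\qquad\int u^2=\frac{\pi^3}4,\qquad\int u^4=\frac{5\pi^5}{16},\qquad\int\frac{\sin m\theta\,\sin m'\theta}{\sin^2\theta}=\pi\min(m,m').
$$

We also need the Euler sum over odd integers $\sum_{m>m'}1/(m^2m')=\frac{\pi^2}8\ln2-\frac7{16}\zeta(3)$ [13]. In this way we find $\int\csc^4\theta=0$ and

$$
\begin{aligned}
\int S_2\csc^3\theta&=\frac{\pi^3}{16},&\qquad\int u^2\csc^2\theta&=0,\\
\int S_4\csc^3\theta&=\frac{\pi^5}{192}-\frac{\pi^3}{16},&\int S_2^2\csc^2\theta&=\frac{\pi^3}4\ln2,\\
\int u^2S_2\csc\theta&=\frac{5\pi^5}{96},&\int uS_3\csc^2\theta&=\frac{\pi^3}8-\frac{\pi^3}4\ln2.
\end{aligned} \tag{25}
$$

In units of $(\pi T)^4$, the coefficient of $\rho^4$ is $3S_4\csc^3\theta+6S_2^2\csc^2\theta$ in $g^4$. It is $-2u^2S_2\csc\theta-2uS_3\csc^2\theta$ in $g^2f^2$, and $u^4$ in $f^4$. The Ginzburg–Landau expansion is therefore

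$$
\frac{\Omega-\Omega_n}{N_0}=\Big(\ln\frac T{T_*}+\frac{\pi^4\alpha T}8\Big)\Delta^2+\Big(\frac{7\zeta(3)}{16\pi^2T^2}-\sum_J\frac{\alpha_JQ_J}{2\pi T}\Big)\Delta^4, \tag{26}
$$

with

$$
\begin{aligned}
Q_0&=\frac{103\pi^5}{192}+\frac{5\pi^3}{16}+\frac{\pi^3}2\ln2=184.602,\\
Q_2&=-\frac{17\pi^5}{192}-\frac{19\pi^3}{16}+\frac{7\pi^3}2\ln2=11.306.
\end{aligned} \tag{27}
$$

The quadratic term gives $T_c=T_*-\pi\Gamma/8$, the familiar pair-breaking effect of inelastic scattering [14]. If (26) is written as $b_2\Delta^2+b_4\Delta^4$, the specific heat jump is $\delta C=N_0T_c(\partial_Tb_2)^2/2b_4$. As usual, the jump is extrapolated from outside the narrow region of critical fluctuations.

We can now eliminate $T_*$. Let $C_n=\frac23\pi^2N_0T_c$ be the normal specific heat at $T_c$, and define the deviations from the three BCS ratios by

$$
\frac{2\Delta_0}{T_c}=\frac{2\pi}{e^\gamma}(1+x_R),\qquad\frac{E_c}{C_nT_c}=\frac3{4e^{2\gamma}}(1+x_E),\qquad\frac{\delta C}{C_n}=\frac{12}{7\zeta(3)}(1+x_C).
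$$

Equations (10), (23) and (26) give

$$
\begin{aligned}
x_R&=\sum_J\frac{\Gamma_J}{T_c}\Big[\frac\pi8+\frac{3A_J+4B_J}{2\pi^2e^\gamma}\Big]=\frac{5.928\,\Gamma_0+0.705\,\Gamma_2}{T_c},\\
x_E&=\sum_J\frac{\Gamma_J}{T_c}\Big[\frac\pi4+\frac{2A_J}{\pi^2e^\gamma}\Big]=\frac{6.137\,\Gamma_0+0.651\,\Gamma_2}{T_c},\\
x_C&=\sum_J\frac{\Gamma_J}{T_c}\Big[\frac\pi4+\frac{8Q_J}{7\pi^2\zeta(3)}\Big]=\frac{18.568\,\Gamma_0+1.875\,\Gamma_2}{T_c}.
\end{aligned} \tag{28}
$$

All six coefficients are positive, and $\Gamma_0,\Gamma_2\ge0$. Whatever the interaction, the leading feedback raises all three ratios, and

$$
0.70\le\frac{x_RT_c}\Gamma\le5.93,\qquad0.65\le\frac{x_ET_c}\Gamma\le6.14,\qquad1.87\le\frac{x_CT_c}\Gamma\le18.57. \tag{29}
$$

Eliminating $\Gamma_0$ and $\Gamma_2$ leaves a relation that does not involve the interaction at all:

$$
x_C=4.237\,x_E-1.254\,x_R. \tag{30}
$$

Apart from rounding, the bounds (29) cannot be improved. The contact potential is pure $J=0$ and attains the upper ones. A density interaction peaked at small angles, such as a weakly screened Coulomb force, has $U\propto(g^2+f^2)^2$. Its $J=2$ part is therefore nonzero, with $\Gamma_2=2\Gamma/3$. That part is by itself an interaction with all the required symmetries. Its pairing amplitude can be adjusted near zero total momentum at an arbitrarily small cost in $\Gamma_0$, so the lower bounds are approached as closely as desired.

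Equation (28) contains neither $\lambda$ nor $\omega_D$. To apply it to a system with no built-in shell we use a standard result of Fermi-liquid theory [6,15], which we do not rederive. Once the states far from the Fermi surface are integrated out, the free energy through relative order $T_c/E_F$ consists of the weak-coupling terms and the two-vertex diagram. The vertices of that diagram are the full normal-state quasiparticle amplitudes on the Fermi surface. These amplitudes have the symmetries used to derive (8). With this input, (28)–(30) hold to all orders in the interaction, $\Gamma$ being the true collision rate.

As an application we carry the dilute Fermi gas one order beyond [7]. Let $2k_Fs$ be the total momentum of two colliding particles and $2k_Fs'$ their exchange momentum transfer. Put $\kappa=\sqrt{1-s^2}$. On the Fermi surface the attraction between opposite spins is, to second order [16] and in units of $1/N_0$,

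$$
\lambda+\lambda^2\big(\kappa\,{\rm artanh}\,\kappa-1\big)-\lambda^2\Big(\frac12+\frac{1-s'^2}{2s'}\,{\rm artanh}\,s'\Big). \tag{31}
$$

The equal-spin amplitude and the $J=2$ amplitude are $O(\lambda^2)$. They enter the rates only at order $\lambda^4$, as do the effective mass and the quasiparticle residue.

In the average over collisions $s$ is uniform on $[0,1]$, because the incoming pair has density $s\,ds$ and the phase space of the outgoing pair is proportional to $1/s$. By symmetry $s'$ is uniform too. The two brackets in (31) then average to $\mathcal G-\frac12$ and $\frac14+\frac{\pi^2}{16}$, where $\mathcal G$ is Catalan's constant. Thus

$$
\alpha_0=\frac{\lambda^2}{4E_F}\big[1-b\lambda+O(\lambda^2)\big],\qquad b=\frac32+\frac{\pi^2}8-2\mathcal G=0.9018,
$$

and

$$
(x_R,\;x_E,\;x_C)=(26.05,\;26.97,\;81.60)\;\lambda^2\big[1-b\lambda+O(\lambda^2)\big]\frac{\Delta_0}{E_F}. \tag{32}
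$$

Reference [7] writes $\ln(\Delta_0/E_F)=\sum c_{n,m}(-\lambda)^nx_0^m$, where $x_0E_F$ is the gap of [10], and finds $c_{1,0}=-0.15263$. In that notation $\Delta_*=x_0E_F(1-c_{1,0}\lambda+\cdots)$, and (23) gives

$$
c_{3,1}=(b+c_{1,0})\,c_{2,1}=18.22. \tag{33}
$$

This coefficient was left undetermined in [7], where it is the leading source of uncertainty for $k_F|a|>0.76$.

The sign of the effect is a property of singlet pairing between time-reversed states. A $J=1$ part would add $\alpha_1(g^4-f^4)$ to (8). The moments above give $A_1=-A_0/2$ and $B_1=-5d/8+\pi^4/(32d)$, and hence a negative contribution $-2.07\,\Gamma_1/T_c$ to $x_R$. The positivity of the weights alone would therefore not have fixed the sign.

In a real metal, phonon retardation also changes the BCS ratios. That change is of second order in $T_c$, but its scale is the phonon frequency, and in conventional superconductors it exceeds the effect found here. Relations (29) and (30) are best tested where no such low scale exists, as in cold atomic gases. Anisotropic gaps and layered materials, including the organic compound discussed in [2], lie outside our derivation. In a clean isotropic three-dimensional superconductor with small $\Delta/E_F$, a gap below the BCS value at fixed $T_c$ cannot be attributed to the leading fluctuation feedback.
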